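\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\para}[1]{\par\addvspace{12pt}\refstepcounter{equation}%
\noindent{\bf (\theequation) #1.}\ }
\newenvironment{state}[1]{\para{#1}\begingroup\itshape}{\endgroup\par\addvspace{12pt}}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\fp}{\quad$\Box$\par\addvspace{6pt}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
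\newcommand{\cZ}{\mathcal Z}
\newcommand{\co}{\mathcal O}
\newcommand{\mo}[1]{\overline M_{0,#1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\noindent{\LARGE\bf Complete collineations among several spaces}

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}

A collineation can relate more than two spaces at once.

For two vector spaces, in characteristic $0$, Thaddeus \cite{th} proved that nine constructions lead to the same variety, the space of complete collineations of rank $u$. They include a blow-up, closures of the locus of graphs, and Hilbert quotients, Chow quotients and inverse limits of Mumford quotients. Each of them makes sense for any number $n$ of vector spaces of dimension at least $u$. When all the dimensions equal $u$, they complete the homogeneous space $\PGL(u)^n/\PGL(u)$.

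We determine which of these constructions agree, for every $n$, every $u$ and every characteristic. They fall into three groups. The blow-up and the closures of the locus of graphs give one variety $\X$. The Hilbert and Chow quotients give a second variety $\Q$. The inverse limits give a scheme $\M$. We prove that $\Q=\X$ exactly when $u=1$ or $n\le3$, and that
$$\Q=\M\quad\mbox{if and only if}\quad(u-2)(n-2)<4.$$
Nothing is normalized, and $\M$ is the entire inverse limit with its scheme structure. So, apart from the trivial case $u=1$, the theorem of Thaddeus holds in full for two spaces in any characteristic and for three spaces up to rank $5$, and in no other case. Its identification of the Chow quotient with the inverse limit also holds in rank $2$, and in rank $3$ for four or five spaces.

Several parts of this picture were known. The case $n=2$ has been extended to other groups by Brion \cite{brion} and to other actions of the multiplicative group by Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{orsw}, and has been studied in explicit charts by Fang and Wu \cite{fw}. For general $n$, Giansiracusa and Wu \cite{gw} identified the two Chow quotients over $\mathbb C$ and described their cycles. They followed Kapranov \cite{kap}, who treated vector spaces of dimension $1$ and also identified the Hilbert and Chow quotients of the Grassmannian in that setting. Chow quotients by tori have been compared with the {\em distinguished component} of the inverse limit in \cite{ksz,hu,bhk}. Lafforgue \cite{l1,l2} introduced $\X$ along with a finer space, which he proved smooth for $u=2$ and toroidal for $n=3$; for $u=2$ see also \cite{fal,fz}. Cartwright and Sturmfels \cite[Remark 3.8]{cs} asked how $\X$ compares with their multigraded Hilbert scheme of the diagonal.

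Less was known about the whole inverse limit. The closest work is that of Hasani, Hedayatzadeh and Hille \cite{hhh} on vector spaces of dimension $1$. They show that it equals the Chow quotient for five points in the plane but not for nine; compare the earlier reducibility example of Hacking, Keel and Tevelev \cite[\S7]{hkt}.

\para{Outline of the paper}
Section \ref{review} collects the results we quote, and \S\ref{main} states the Main Theorem. Section \ref{limit} describes points of the inverse limit with values in a local ring, and builds a flat family over it. Section \ref{res} gives a criterion for a morphism to a Chow variety to be an embedding. This takes the place of Zariski's main theorem, which is not available since our varieties are not known to be normal. It is applied in \S\S\ref{graphs} and \ref{quot} to prove the isomorphisms that hold for all $u$ and $n$. The last three sections find the exact ranges. Section \ref{degenerate} reduces local questions to the most degenerate points, \S\ref{local} computes the local rings there when $(u-2)(n-2)<4$, and \S\ref{extra} finds extra components in all remaining cases.

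\para{Conventions}
We work over an algebraically closed field $\kk$ of any characteristic. Varieties are reduced and irreducible. A Chow variety is the reduced scheme of Chow forms for a fixed projective embedding; the results hold for any choice. We write $\Pj V$ for the lines in $V$, and $\kk[\ep]$ for the dual numbers. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and for $w\in\R^n$ we put $w(I)=\sum_{i\in I}w_i$ and $|w|=\sum_iw_i$.

\section{Review of earlier results}\label{review}

\para{Three quotients}
Let a reductive group act on a projective variety. The closures of the general orbits form a family. Its closure in the Hilbert scheme is the {\em Hilbert quotient}, and its closure in the Chow variety is the {\em Chow quotient}. Both are varieties. The nonempty Mumford quotients are indexed by the cells of a finite decomposition of the space of base-point free linearizations, and the quotient for a cell maps to those for the cells in its closure. Their {\em inverse limit} is a projective scheme. See \cite[\S1]{th} for details.

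\medskip

Three theorems will be needed. The first is due to Kapranov \cite{kap} in characteristic $0$, and to Blume and Hille \cite{bh} in general.

\begin{state}{Theorem (Kapranov, Blume--Hille)}\label{kbh}
For $n\ge4$, the inverse limit of the Mumford quotients $(\Pj^1)^n/\SL(2)$, or equivalently $\Gr_2\kk^n/(\kk^\times)^n$, is $\mo n$. A stable curve corresponds to the configurations obtained by contracting it onto each of its components.
\end{state}

The second is \cite[Theorem 2.1]{cs}.

\begin{state}{Theorem (Cartwright--Sturmfels)}\label{radical}
In the multihomogeneous coordinate ring of $(\Pj^{u-1})^n$, every $\Z^n$-graded ideal with the same Hilbert function as the ideal of the diagonal is radical.
\end{state}

For the third, see \cite{dl} and \cite[Chapter 10]{st}. Triangulations of a polytope are understood to have no new vertices. One is {\em regular} if its maximal simplices are the domains of linearity of a convex function. Let $\Delta^r$ denote an $r$-simplex.

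\begin{state}{Theorem (De Loera, Sturmfels)}\label{nonreg}
The polytopes $\Delta^3\times\Delta^3$ and $\Delta^2\times\Delta^5$ have triangulations which are not regular.
\end{state}

\section{Complete collineations}\label{main}

\para{Definitions}
Fix $n\ge2$, finite-dimensional vector spaces $V_1,\dots,V_n$, and an integer $u$ with $1\le u\le\min\dim V_i$. Let $U$ be a vector space of dimension $u$, and put
$$V=\bigoplus_iV_i,\qquad Y=\Gr_uV,\qquad X=\prod_i\Pj\Hom(U,V_i).$$
The torus $T=(\kk^\times)^n$ acts on $Y$ by scaling the summands, and $\SL(U)$ acts on $X$.

Let $Y^\circ\subset Y$ consist of the subspaces $E$ that project injectively to every $V_i$. The {\em graph} of such an $E$ is the image of $\Pj E$ in $\prod\Pj V_i$. Let $A=\{a\in\N^n\mid|a|=u\}$. Then
$$\La^uV=\bigoplus_{a\in A}\La^a,\qquad\La^a=\La^{a_1}V_1\otimes\cdots\otimes\La^{a_n}V_n.$$
Write $\omega_a(E)$ for the components of the Pl\"ucker vector of $E$. They are all nonzero when $E\in Y^\circ$. The {\em space of rank $u$ complete collineations among $V_1,\dots,V_n$} is the closure $\X$ of the image of $Y^\circ$ in $\prod_{a\in A}\Pj\La^a$. For $n=2$, the $\omega_a$ are the exterior powers of the linear map with graph $E$, and this is the usual definition.

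\para{The blow-up}\label{blowup}
Let $S_1$ be the tautological bundle on $\Gr_uV_1$, and let $\X_1$ be the fibered product of the bundles $\Pj\Hom(S_1,V_i)$ for $i\ge2$. It contains $Y^\circ/T$ as an open set. On $\X_1$, each $\omega_a$ is a section of $\La^a$ twisted by a line bundle. Blow up the zero schemes of these sections one after another, in any order, using total transforms. For $n=2$ they are the determinantal loci of Vainsencher's construction, recalled in \cite[\S2]{th}.

The result is the closure of $Y^\circ/T$ in $\X_1\times\prod\Pj\La^a$. Since the $\omega_a$ with $a_1\ge u-1$ already define a closed embedding of $\X_1$, this closure projects isomorphically to $\X$.

\begin{state}{Main Theorem}
Consider the following spaces:
\begin{enumerate}
\item The space $\X$ of rank $u$ complete collineations among $V_1,\dots,V_n$;
\item The blow-up of $\X_1$ defined above;
\item The closure of the locus of graphs in {\rm(a)} the Hilbert scheme, or {\rm(b)} the Chow variety of $\prod\Pj V_i$;
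\item The {\rm(a)} Hilbert quotient, {\rm(b)} Chow quotient, or {\rm(c)} inverse limit of Mumford quotients of $X$ by $\SL(U)$;
\item The {\rm(a)} Hilbert quotient, {\rm(b)} Chow quotient, or {\rm(c)} inverse limit of Mumford quotients of $Y$ by $T$.
\end{enumerate}
They are related as follows.
\begin{itemize}
\item[\rm(i)] For all $u$ and $n$, the spaces {\rm(2), (3a), (3b)} are isomorphic to $\X$; the spaces {\rm(4a), (4b), (5a), (5b)} are isomorphic to a single variety $\Q$; and {\rm(4c), (5c)} are isomorphic to a single scheme $\M$. There is a natural birational morphism $\Q\to\X$, and $\Q$ is an irreducible component of $\M$.
\item[\rm(ii)] The morphism $\Q\to\X$ is an isomorphism if and only if $u=1$ or $n\le3$.
\item[\rm(iii)] If $(u-2)(n-2)<4$, then $\M=\Q$ as schemes, and this variety is normal and Cohen--Macaulay. If $(u-2)(n-2)\ge4$, then $\M$ is reducible.
\end{itemize}
In particular, all ten spaces coincide if and only if $u=1$, or $n=2$, or $n=3$ and $u\le5$.
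\end{state}

The labels in the diagram below locate the proofs of the isomorphisms in (i).
$$\begin{array}{c}
(2)\stackrel{\ref{blowup}}{\longleftrightarrow}(1)
\stackrel{\ref{3a1}}{\longleftrightarrow}(3\mathrm a)
\stackrel{\ref{3a3b}}{\longleftrightarrow}(3\mathrm b)
\qquad\qquad
(4\mathrm c)\stackrel{\ref{4c5c}}{\longleftrightarrow}(5\mathrm c)\\[10pt]
(5\mathrm a)\stackrel{\ref{5ab}}{\longleftrightarrow}(5\mathrm b)
\stackrel{\ref{5ab}}{\longleftrightarrow}\Q
\stackrel{\ref{4b}}{\longleftrightarrow}(4\mathrm b)
\stackrel{\ref{4a4b}}{\longleftrightarrow}(4\mathrm a)
\end{array}$$
Part (ii) is proved in (\ref{iiif}) and (\ref{iionly}), and part (iii) in (\ref{good}) and (\ref{bad}).

\section{The inverse limit of Mumford quotients}\label{limit}

From now on $\M$ denotes the inverse limit (5c).

\para{Polytopes}\label{poly}
Let $R$ be the Pl\"ucker coordinate ring of $Y$. It is graded by the lattice $\Xi=\{w\in\Z^n\mid u\mbox{ divides }|w|\}$. Let $\Delta$ be the convex hull of $A$. We say that a nonzero weight $w\in\Xi\cap\N^n$ {\em lies over} a subset of $\Delta$ if $uw/|w|$ belongs to that subset. The nonempty Mumford quotients of $Y$ are
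$$Y_\si=\Proj\bigoplus_{m\ge0}R_{mw},$$
where $\si\in\Delta$ is rational and $w$ lies over $\si$.

For $E\in Y$, let $P(E)$ be the convex hull of $\{a\mid\omega_a(E)\ne0\}$. Then $E$ is $\si$-semistable if and only if $\si\in P(E)$. These vectors $a$ are the bases of a discrete polymatroid, so the following standard facts apply; see \cite{hh} and \cite[Chapters 44, 46]{sch}.
\begin{itemize}
\item[(a)] $P(E)$ is cut out of $\Delta$ by the inequalities $\si(I)\le\mathrm{rank}\,(E\to\bigoplus_{i\in I}V_i)$.
\item[(b)] Every weight $w$ over $P(E)$ is a sum of vectors $a$ with $\omega_a(E)\ne0$. Hence some element of $R_w$ is nonzero at $E$.
\item[(c)] The intersection of $P(E)$ with a box having integral corners has integral vertices.
\end{itemize}

The hyperplanes $\si(I)=m$, for $m\in\Z$ and $I$ proper and nonempty, will be called {\em walls}. They cut $\Delta$ into relatively open {\em cells}. Cells of top dimension are {\em chambers}, and cells of codimension $1$ in the interior of $\Delta$ are {\em panels}. By (a), semistability is constant on each cell. It also distinguishes the cells, since every set $\{\si\in\Delta\mid\si(I)\le m\}$ with $0\le m\le u$ is some $P(E)$. So $\M$ is the inverse limit of the quotients $Y_F$ indexed by the cells $F$. It is a closed subscheme of the product of the $Y_C$ over the chambers $C$.

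By (b), the linear system $R_w$ has no base points on the corresponding quotient. Pulling back to $\M$, we obtain line bundles $L_w$ and surjections $R_w\otimes\co_\M\to L_w$; we set $L_0=\co_\M$. The weights $a\in A$ give a morphism
$$\omega:\M\longrightarrow\prod_{a\in A}\Pj\La^a.$$

\para{Points of the limit}
Let $B$ be a local $\kk$-algebra with residue field $\kk$, and let $x\in\M(B)$. The weights over a chamber $C$ include a basis of $\Xi$. By (\ref{poly}b), the $C$-semistable part of $\Spec R$ is therefore a Zariski-locally trivial torsor over $Y_C$, under the torus with character group $\Xi$. So the image of $x$ in $Y_C$ lifts to a homomorphism
$$x_C:R\to B,$$
unique up to {\em rescaling} by a character $\Xi\to B^\times$. Let $P_C\supset C$ be the polytope of its closed point. Then $x_C(R_w)$ contains a unit if and only if $w$ lies over $P_C$. If $w$ lies over the closure of $C$, then the restriction of $x_C$ to $R_w$ is the map $R_w\to x^*L_w$ in some trivialization.

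The following lemma is the usual local picture of a flip.

\begin{state}{Lemma}\label{wall}
Let $C,C'$ be the chambers on the two sides of a panel $F$ in the wall $\si(I)=m$. Let $\ell(w)=\pm(w(I)-m|w|/u)$, with the sign that makes it positive over $C$. After rescaling, there is an element $t\in B$ such that on every $R_w$,
$$x_{C'}=t^{\ell(w)}x_C\ \mbox{ if }\ell(w)\ge0,\qquad x_C=t^{-\ell(w)}x_{C'}\ \mbox{ if }\ell(w)\le0.$$
\end{state}

\pf The map $\ell:\Xi\to\Z$ is onto. Choose homogeneous $h_1,\dots,h_{n-1}\in R$ whose weights lie over $F$ and form a basis of $\ker\ell$, and such that the $x_C(h_j)$ are units. Let $h$ be their product. Now $x_C$ and $x_{C'}$ have the same image in $Y_F$. So the $x_{C'}(h_j)$ are also units, and $x_C$ and $x_{C'}$ agree on the part of $R[1/h]$ of weight $0$.

Choose $\xi$, of a weight over $C$ with $\ell=1$, such that $x_C(\xi)$ is a unit. Likewise choose $\eta$, of a weight over $C'$ with $\ell=-1$, such that $x_{C'}(\eta)$ is a unit. Rescale so that
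$$x_C(h_j)=x_{C'}(h_j)=x_C(\xi)=x_{C'}(\eta)=1.$$
Then $x_C$ and $x_{C'}$ agree on $R_w$ whenever $\ell(w)=0$. Let $t$ be their common value on $\xi\eta$, so that $t=x_C(\eta)=x_{C'}(\xi)$. If $f\in R_w$ and $\ell(w)=r\ge0$, then
$$x_{C'}(f)=x_{C'}(f\eta^r)=x_C(f\eta^r)=t^rx_C(f).$$
The other formula follows by symmetry. \fp

The next proposition builds a family over the inverse limit. It runs opposite to the toric Chow morphism of Haiman and Sturmfels \cite[\S5]{hs}. For a related construction with stacks, see Musta\c t\u a \cite{mu}.

\begin{state}{Proposition}\label{family}
The sum $\cA=\bigoplus_wL_w$ is a quotient algebra of $R\otimes\co_\M$, and every $x_C$ factors through $x^*\cA$. The subscheme $\cZ=\Proj\cA$ of $Y\times\M$ is flat over $\M$. Its fiber over a closed point $x$ is the reduced union of the $T$-orbit closures of the $x_C$. For any $x\in\M(B)$, every $C$-semistable $B$-point of $\cZ_x$ has the same image in $Y_C$ as $x$.
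\end{state}

\pf Let $x\in\M(B)$, and let $J_w$ be the kernel of $R_w\otimes B\to x^*L_w$. Let $w$ lie over $\si$, and let $C$ be any chamber. The segment from $\si$ to a general point of $C$ starts in a chamber $C_0$ whose closure contains $\si$, and afterwards crosses only panels. At each crossing it moves away from $\si$. By Lemma \ref{wall}, the restriction of $x_C$ to $R_w$ is a multiple of that of $x_{C_0}$. Therefore
$$J_w=\bigcap_C\ker(x_C:R_w\otimes B\to B).$$
So $\bigoplus J_w$ is an ideal, and it is killed by each $x_C$. For $B=\kk$ it is the ideal of the reduced union of the orbit closures. Flatness holds because the $L_w$ are line bundles. Finally, a $C$-semistable $B$-point of $\cZ_x$ lifts to a homomorphism $R\to B$ killing every $J_w$. For $w$ over $C$ its restriction to $R_w$ is then a unit multiple of that of $x_C$, which gives the last statement. \fp

\para{Tiles and parameters}\label{tiles}
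If a chamber $C'$ lies in $P_C$, the proposition shows that $x_{C'}$ is a rescaling of $x_C$. So the distinct polytopes $P_C$ cover $\Delta$ and have disjoint interiors. We call them the {\em tiles} of $x$. They are the pavings of Kapranov and Lafforgue, except that they need not come from a convex function.

We call the element $t$ of Lemma \ref{wall} the {\em parameter} of the panel. It generates the same ideal as $x_{C'}(R_w)$, for any $w$ over $P_C$ with $\ell(w)=1$, so it is well defined up to a unit. If it is a unit, then $P_C=P_{C'}$. If not, the wall separates the two tiles, and $t$ depends up to a unit only on this pair of tiles.

A subspace has $P(E)=\Delta$ exactly when $E\in Y^\circ$. So the points with a single tile form an open subscheme of $\M$ isomorphic to $Y^\circ/T$. We define $\Q$ to be its reduced closure. This is an irreducible component of $\M$, and by (\ref{blowup}) $\omega$ maps it birationally onto $\X$.

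\medskip

The parameters satisfy the multiplicative form of the hexagon relations of Berenstein and Zelevinsky \cite{bz}. Let $\{1,\dots,n\}$ be partitioned into nonempty sets $I_1,I_2,I_3$, and let $F$ be a cell of codimension $2$, interior to $\Delta$, on which each $\si(I_j)$ is a constant integer. Exactly three walls contain $F$, so it is surrounded by six panels $F_1,\dots,F_6$, numbered cyclically. We call this configuration a {\em hexagon}.

\begin{state}{Lemma}\label{hex}
The parameters $t_1,\dots,t_6$ of a hexagon can be chosen so that
$$t_1t_2=t_4t_5,\qquad t_2t_3=t_5t_6,\qquad t_3t_4=t_6t_1.$$
Moreover, the choices of $t_1$ and $t_2$ may be prescribed.
\end{state}

\pf Pick one index from each $I_j$, and let $\rho_1,\dots,\rho_6$ be the six differences of the corresponding basis vectors. Number them so that, for a sufficiently large weight $w$ over $F$, the weight $w+\rho_m$ lies over $F_m$. With subscripts modulo $6$, we have $\rho_{m-1}+\rho_{m+1}=\rho_m$. Let $g$ and $g_m$ generate $x^*L_w$ and $x^*L_{w+\rho_m}$.

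Let $C$ be the chamber between $F_m$ and $F_{m+1}$. Then $x_C$ takes $g,g_m,g_{m+1}$ to units. In particular $gg_m$ generates its graded piece of $x^*\cA$, so we may define $t_m$ by $g_{m-1}g_{m+1}=t_m\,gg_m$. Applying $x_C$ shows that $t_m$ is a unit multiple of $x_C(g_{m-1})$, which is the parameter of $F_m$. Applying $x_C$ to the equations defining $t_m$ and $t_{m+1}$ gives $x_C(g_{m-1}g_{m+2})=t_mt_{m+1}x_C(g^2)$. Since $x_C$ is injective on $x^*L_{2w}$,
$$g_{m-1}g_{m+2}=t_mt_{m+1}\,g^2.$$
The left side is unchanged when $m$ is replaced by $m+3$, and the three relations follow. They say that the $2\times2$ minors of
\begin{equation}\label{matrix}
\begin{pmatrix}t_1&t_3&t_5\\t_4&t_6&t_2\end{pmatrix}
\end{equation}
vanish. Multiplying the first and last columns by units proves the last assertion. \fp

\section{Resultants}\label{res}

We need Chow forms in families, and also their multigraded versions, for which compare Osserman and Trager \cite{ot}. The construction is that of Knudsen and Mumford \cite{km}.

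\begin{state}{Lemma}\label{resultant}
Let $S$ be a variety, and $\cV\to S$ a flat projective morphism whose fibers are reduced of pure dimension $r$. Let $\pi_j:\cV\to\Pj H_j$ be morphisms to projective spaces, for $0\le j\le r$. There is a morphism $s\mapsto\mathrm{Res}_s$ from $S$ to a projective space of multihomogeneous forms in $(f_0,\dots,f_r)\in\prod H_j^*$, with the following properties.
\begin{itemize}
\item[\rm(a)] For a closed point $s$, the divisor of $\mathrm{Res}_s$ is the push-forward of the incidence cycle $\{(z,f)\mid z\in\cV_s,\ f_j(\pi_jz)=0\mbox{ for all }j\}$. In particular, if all the $\pi_j$ equal $\pi$, then $\mathrm{Res}_s$ is the Chow form of $\pi_*[\cV_s]$.
\item[\rm(b)] Let $s\in S(B)$, where $B=\kk$ or $\kk[\ep]$. Suppose that forms $f_j\in H_j^*$, for $j\ne i$, cut the closed fiber of $\cV_s$ in a finite reduced scheme. Then they cut $\cV_s$ in disjoint sections $z_1,\dots,z_d$, and as a function of $f_i$, the form $\mathrm{Res}_s$ is a unit times $\prod_mf_i(\pi_iz_m)$.
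\end{itemize}
\end{state}

\pf Let $\Pi=\prod\Pj H_j^*$. The incidence scheme in $\cV\times\Pi$ is resolved by a Koszul complex, whose derived push-forward to $S\times\Pi$ is perfect and commutes with base change. This push-forward is acyclic at the generic point of each fiber $\{s\}\times\Pi$, since $r+1$ general forms have no common zero on $\cV_s$. By \cite[Chapter II]{km} it determines a relative Cartier divisor, compatible with any pull-back under which the complex stays acyclic at the associated points.

On each fiber the incidence scheme has dimension $\dim\Pi-1$, so its higher direct images are supported in codimension at least $2$. The divisor on the fiber is therefore the effective one described in (a). Locally the divisor on $S\times\Pi$ has an equation $g/h$ with $\co/(h)$ flat over $S$. Since $g$ vanishes in $\co/(h)$ over the generic point of $S$, it vanishes there everywhere. So the divisor is effective, and defines the required morphism.

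In (b), the $r$ forms generate the maximal ideal of the closed fiber at each common zero. So they form a regular sequence, and cut out disjoint sections. Over $\Spec B\times\Pj H_i^*$ the complex becomes the direct sum of the complexes $\co(-1)\to\co$ given by the $f_i(\pi_iz_m)$. \fp

\begin{state}{Lemma}\label{constant}
Let $\cV\to S$ be as above, and suppose that $\pi:\cV\to\Pj^N$ embeds a dense open subset of each closed fiber. Let $s\in S(\kk[\ep])$ be a tangent vector killed by the resulting morphism to the Chow variety. Then through each point of a dense subset of the closed fiber there passes a section of $\cV_s$ whose image in $\Pj^N$ is constant.
\end{state}

\pf By Bertini's theorem, $r$ general linear forms cut the closed fiber in reduced points with distinct images. These points meet every component and lie in any prescribed dense open set. By Lemma \ref{resultant}(b), the product $\prod_mf_0(\pi z_m)$ is a unit times a form defined over $\kk$. Its factors are pairwise coprime modulo $\ep$, so the same is true of each factor. \fp

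\begin{state}{Corollary}\label{hilbchow}
Let $S$ be a closed subvariety of the Hilbert scheme of $\Pj^N$, all of whose members are reduced and of pure dimension $r$. Then $S$ maps isomorphically onto its image in the Chow variety.
\end{state}

\pf The map is proper and injective, so it suffices to show that it kills no nonzero tangent vector. Suppose that a first-order deformation of a reduced scheme $Z$ contains the constant sections through a dense set of points. If $f+\ep g$ is a local section of its ideal, then $g$ vanishes at these points, and hence on $Z$. So the deformation is trivial. Now apply Lemma \ref{constant}. \fp

\section{The locus of graphs}\label{graphs}

Let $\cH$ be the closure of the locus of graphs in the Hilbert scheme of $\prod\Pj V_i$.

\para{Proof that (3a) = (3b)}\label{3a3b}
Any $Z\in\cH$ is the flat limit of the graph of a subspace $E$ defined over $\kk((s))$. The projections of $E$ extend to direct summands of rank $u$ in the modules $V_i[[s]]$. So the limit may be computed inside a copy of $(\Pj^{u-1})^n$ over $\kk[[s]]$, in which the graph is a translate of the diagonal. The flat limit of its multigraded ideal is radical by Theorem \ref{radical}. Thus $Z$ is reduced, and being a flat limit of varieties, it has pure dimension $u-1$. Corollary \ref{hilbchow} applies. \fp

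\para{Proof that (3a) = (1)}\label{3a1}
For $a\in A$, apply Lemma \ref{resultant} to the universal family over $\cH$, taking $a_i$ copies of the projection to $\Pj V_i$. On the graph of $E$, the resultant is the determinant of $u$ linear forms restricted to $E$. This is $\omega_a(E)$, viewed as a multilinear form. We therefore obtain a surjective morphism $\cH\to\X$, and must show that it is injective on points and tangent vectors.

Let $Z\in\cH$, and let $b\in\N^n$ have $|b|=u-1$. Choose $b_i$ general linear forms on each $V_i$. Their intersection number with a graph, and hence with $Z$, is $1$. Their common zeroes on $Z$ are finite in number and avoid any given subset of dimension less than $u-1$. So they cut $Z$ in a single reduced point $z=(z_1,\dots,z_n)$. Every component of $Z$ has positive intersection number for some $b$, so these points $z$ are dense in $Z$.

By Lemma \ref{resultant}(b), the resultant of type $b+e_j$ determines $z_j$. Two members of $\cH$ with the same image in $\X$ therefore share a subset dense in both, and so they are equal. For the same reason, a first-order deformation of $Z$ with constant image in $\X$ contains the constant sections through the points $z$. It is then trivial, as in the proof of Corollary \ref{hilbchow}. \fp

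\section{The Hilbert and Chow quotients}\label{quot}

\para{Proof that (5a) = (5b) = $\Q$}\label{5ab}
The family $\cZ$ of Proposition \ref{family} has reduced fibers of pure dimension $n-1$, and over $Y^\circ/T$ it is the family of orbit closures. Together with Lemma \ref{resultant}, it gives surjective morphisms from $\Q$ to the Hilbert quotient, and from there to the Chow quotient. It is enough to prove that the composite is a closed embedding.

By the last statement of Proposition \ref{family}, the set $\cZ_x$ determines the image of $x$ in every $Y_C$. So the composite is injective. Suppose that it kills a tangent vector $x\in\Q(\kk[\ep])$. By Lemma \ref{constant}, $\cZ_x$ contains a constant $C$-semistable section for every chamber $C$. Hence the image of $x$ in every $Y_C$ is constant, and $x$ is the zero vector. \fp

The remaining three proofs use the Gel'fand--MacPherson correspondence, as in \cite{kap,th,gw}.

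\para{Proof that (4c) = (5c)}\label{4c5c}
The first fundamental theorem of invariant theory holds in all characteristics \cite{dp}. It identifies the $\SL(U)$-invariant polynomials on $\Hom(U,V)$ with $R$, compatibly with the $\Z^n$-gradings. The base-point free linearizations on $X$ are the $\co(w)$ with $w\in\N^n$. So, apart from the point given by $w=0$, the Mumford quotients of $X$ are the $Y_\si$. In both systems the morphisms come from inclusions among the rings of fractions of weight $0$ formed from $R$. The systems are therefore the same. \fp

\para{Proof that (4b) = $\Q$}\label{4b}
Over $\Q$, form the family
$$\cV=\Big\{(E,\phi)\in\cZ\times\prod_i\big(\Hom(U,V_i)\setminus0\big)\ \Big|\ \phi(U)\subset E\Big\}\Big/\,T.$$
It is closed in a bundle with fiber $Y$ over $X\times\Q$, so it is projective over $\Q$. It is also the free quotient by $T$ of an open subset of a vector bundle over $\cZ$. So it is flat over $\Q$, with reduced fibers of pure dimension $u^2-1$. The locus where $\phi$ is injective is dense in each fiber. There $E=\phi(U)$, so this locus embeds in $X$. A general fiber maps birationally onto a general $\SL(U)$-orbit closure. Lemma \ref{resultant} thus gives a surjective morphism from $\Q$ to the Chow quotient of $X$.

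The cycle of a closed point $x$ determines the subspaces $\phi(U)$ with $\phi$ injective. Among them are the $x_C$, so it determines $x$. If a tangent vector $x$ is killed, then for each $C$, Lemma \ref{constant} provides a constant injective $\phi$ such that $\phi(U)$ is a $C$-semistable section of $\cZ_x$. As in (\ref{5ab}), this forces $x$ to be zero. \fp

\para{Proof that (4a) = (4b)}\label{4a4b}
The orbit closure of a general $\phi\in X$ is itself a graph, namely that of the $u^2$-dimensional subspace $\Hom(U,\phi(U))$ of $\bigoplus\Hom(U,V_i)$. So the claim follows from (\ref{3a3b}), applied to these vector spaces in rank $u^2$. \fp

This completes the proof of part (i).

\section{The most degenerate points}\label{degenerate}

\para{Leading coordinates}\label{leading}
Choose a basis $v_{i,1},v_{i,2},\dots$ of each $V_i$. The Pl\"ucker coordinates $p_K$ are then indexed by sets $K$ of $u$ pairs $(i,m)$. For $\beta\in K\setminus K'$ they satisfy the exchange relation
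\begin{equation}\label{exchange}
p_Kp_{K'}=\sum_{\alpha\in K'\setminus K}\pm\,p_{K-\beta+\alpha}\,p_{K'-\alpha+\beta}.
\end{equation}
For $a\in A$ put $[a]=\{(i,m)\mid m\le a_i\}$, and call $p_a=p_{[a]}$ the {\em leading} coordinate of weight $a$. These are the coordinates of Fock and Goncharov \cite{fg} on configurations of flags. Let $\M'\subset\M$ be the open set where $p_a$ generates $L_a$ for every $a$. For $K$ of weight $a$, the ratio $q_K=p_K/p_a$ is a regular function on $\M'$.

The group $G=\prod\GL(V_i)$ acts on $\M$, and $\omega$ is equivariant. The upper triangular subgroup has a unique fixed point $o$ in $\prod\Pj\La^a$, at which only the leading coordinates are nonzero. Let $\Phi=\omega^{-1}(o)\subset\M'$. By Borel's fixed point theorem, {\em every nonempty closed $G$-invariant subset of $\M$ meets $\Phi$.}

If $a_i\ge b_i+2$ for some $i$, apply (\ref{exchange}) with $K=[a]$, $K'=[b]$ and $\beta=(i,b_i+1)$. It shows that
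\begin{equation}\label{far}
p_ap_b\mbox{ lies in the ideal generated by the non-leading coordinates.}
\end{equation}
So each tile of a point of $\Phi$ lies in one of the {\em hypersimplices}
$$D_c=\{\si\in\Delta\mid c_i\le\si_i\le c_i+1\mbox{ for all }i\},$$
where $c\in\N^n$ and the {\em level} $k=u-|c|$ satisfies $1\le k\le n-1$. Those of level $1$ or $n-1$ are simplices, and each of these is the closure of a single chamber.

\para{Proof that $\Q=\X$ if $u=1$ or $n\le3$}\label{iiif}
In these cases every hypersimplex is a simplex. Let $x\in\M(B)$ map to the constant point $o$, and let $C$ be a chamber. Then $x_C$ kills the non-leading coordinates. The vertices $b$ of $C$ form a basis of $\Xi$, so we can rescale to make each $x_C(p_b)=1$. Any other $a\in A$ differs from some vertex by at least $2$ in some coordinate, so $x_C(p_a)=0$ by (\ref{far}). Thus $x$ is unique.

The fiber of $\omega$ over $o$ is therefore one reduced point. Since $\omega$ is proper, it is a closed embedding over a neighborhood of $o$. The translates of this neighborhood by $G$ cover $\prod\Pj\La^a$, so $\omega$ is a closed embedding of all of $\M$. \fp

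\para{Maps to spaces of curves}\label{curves}
Let $n\ge4$, and let $D=D_c$ have level $k=2$ or $n-2$. The coordinates $p_a$ with $a\in D$ satisfy, with suitable signs, the Pl\"ucker relations of $\Gr_k\kk^n$. They define a graded homomorphism to $R$ from the coordinate ring of that Grassmannian.

Let $x\in\M'(B)$ and $C\subset D$. Composing $x_C$ with this homomorphism gives a point of $\Gr_k\kk^n$. Its polytope is $P_C\cap D$ by (\ref{poly}c), so it is semistable for every cell in the closure of $C$. Its image in the quotient for such a cell is determined by the maps $R_w\to x^*L_w$, and so does not depend on $C$. We thus obtain compatible morphisms from $\M'$ to all the Mumford quotients of $\Gr_k\kk^n$. By Theorem \ref{kbh}, and duality if $k\ne2$, they define a morphism
$$\theta_D:\M'\to\mo n.$$

Now let $x\in\Phi$, and let $B$ be the local ring of $\M$ at $x$. Use coordinates $b_i=\si_i-c_i$ on $D$ if $k=2$, and $b_i=c_i+1-\si_i$ otherwise. By Theorem \ref{kbh}, the tiles in $D$ correspond to the components of the curve $\theta_D(x)$. They are separated by the walls $b(I)=1$, one for each node, where $I$ is the set of marked points on one side of the node.

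We claim that {\em the parameter of a panel interior to $D$, on the wall $b(I)=1$, is the pull-back of a local equation for the boundary divisor of $\mo n$ indexed by $I$.} If the curve has no such node, both are units. Otherwise choose $i,i'\in I$ with distinct images on the component on their side of the node, and choose $j,j'\notin I$ likewise. By (\ref{tiles}), the parameter is a unit times the cross-ratio $p_{ii'}p_{jj'}/p_{ij}p_{i'j'}$, formed from the Pl\"ucker coordinates of $\Gr_2\kk^n$. This function vanishes simply on the boundary divisors separating $i,i'$ from $j,j'$, and only the one indexed by $I$ passes through $\theta_D(x)$. This proves the claim.

Let $\theta$ be the product of all the maps $\theta_D$.

\begin{state}{Lemma}\label{flow}
The set $\theta(\Phi\cap\Q)$ is the closure of $\theta(\M'\cap\Q)$.
\end{state}

\pf The diagonal torus of $G$ acts on the $p_a$ with $a\in D$ through the torus acting on the cone over $\Gr_k\kk^n$. So it leaves $\theta$ invariant. The one-parameter subgroup which gives $v_{i,m}$ the weight $m$ takes every point of $\M'\cap\Q$ to a limit in $\Phi\cap\Q$. The two sets therefore have the same image, and the image is closed because $\Phi\cap\Q$ is projective. \fp

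\para{Proof that $\Q\ne\X$ if $u\ge2$ and $n\ge4$}\label{iionly}
There is a hypersimplex $D$ of level $2$, and $\theta_D$ is dominant on $\M'\cap\Q$. By Lemma \ref{flow}, the fiber $\Phi\cap\Q$ of $\Q\to\X$ maps onto $\mo n$. It therefore has positive dimension. \fp

\section{Local structure of the inverse limit}\label{local}

Throughout this section we assume $(u-2)(n-2)<4$. That is, $u\le2$, or $n=2$, or $n=3$ and $u\le5$, or $u=3$ and $n\le5$. Then every hypersimplex which is not a simplex has a map $\theta_D$.

For $u=3$ we abbreviate $D_{e_i}$ to $D_i$ and $D_{e_i+e_j}$ to $D_{ij}$. Thus $D_0$, $D_i$ and $D_{ij}$ have levels $3$, $2$ and $1$. When $n=4$ or $5$ we write $\Sigma_i=\theta_{D_i}(x)$, and when $n=5$ also $\Sigma_0=\theta_{D_0}(x)$.

\begin{state}{Lemma}\label{inQ}
Every closed point of $\Phi$ lies in $\Q$.
\end{state}

\pf If $u=1$ or $n\le3$, then $\Phi$ is a single point by (\ref{iiif}), and it meets $\Q$. In the other cases, $\theta$ is injective on $\Phi$. Indeed, for $x\in\Phi$ and $C\subset D$, the only Pl\"ucker coordinates of $x_C$ which can be nonzero are the $p_a$ with $a\in D$. These are determined up to rescaling by $\theta_D(x)$, or are all units if $D$ is a simplex. By Lemma \ref{flow}, it now suffices to find a variety $\cF$ containing $\theta(\M')$ which is dominated by $\M'\cap\Q$.

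For $u=2$ take $\cF=\mo n$, and for $u=3$, $n=4$ take $\cF=(\mo4)^4$. Let $u=3$ and $n=5$. The curves $\Sigma_0$ and $\Sigma_i$ become equal when the $i$th marked point is forgotten, since both four-pointed curves are given by the $p_a$ with $a\in D_0\cap D_i$. Let $\cF\subset(\mo5)^6$ be defined by these five conditions. It is a fibered product over $\mo5$ of five flat families of curves with generic fiber $\Pj^1$, so it is a variety.

Dominance is clear for $u=2$. For $u=3$, the first two coordinates on $V_i$ restrict to two points $y_i,y_i'$ of the plane $\Pj E^*$, and these $2n$ points may be chosen freely. The curve $\Sigma_0$ records the configuration of the $y_i$, and $\Sigma_i$ is obtained by projecting $y_i'$ and the other $y_j$ from $y_i$. So a general point of $\cF$ is attained. \fp

Fix a closed point $x\in\Phi$, and let $B$ be the local ring of $\M$ there. Put
$$\nu=\sum_{i=1}^n\sum_{m=1}^u(\dim V_i-m),\qquad d=\dim\Q-\nu=\frac{nu(u+1)}2-u^2-n+1.$$

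\begin{state}{Proposition}\label{generators}
The maximal ideal of $B$ is generated by $\nu$ of the functions $q_K$, the parameters which are not units, and the pull-backs of the maximal ideals at the points $\theta_D(x)$.
\end{state}

\pf Consider pairs $\alpha=(i,m)$, $\beta=(i,j)$ with $m\le u$ and $m<j$. There are $\nu$ of them. For each, choose one $a\in A$ with $m\le a_i<j$, and take the function $q_{[a]-\alpha+\beta}$.

Let $y\in\M(\kk[\ep])$ be a tangent vector at $x$ which kills all the proposed generators. We must show that $y$ is zero. If $a\notin P_C$, then some facet of $P_C$ separates $a$ from $P_C$. The panels in that facet have parameter $0$ at $y$, so $y_C(R_a)=0$ by Lemma \ref{wall}. Hence each $y_C$ kills a product of two Pl\"ucker coordinates in either of two situations: if their weights differ by $2$ in some coordinate, since tiles lie in hypersimplices; or if both are non-leading, since $\ep^2=0$.

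We show next that $y$ kills $q_K$ for every non-leading $K$. Let $K$ have weight $a$, and suppose first that $K\setminus[a]$ has at least two elements. Apply (\ref{exchange}) with $K'=[a]$. A term on the right is in the first situation if $\alpha$ and $\beta$ belong to different summands of $V$, and in the second if they belong to the same one. Applying $y_C$ with $a\in P_C$ gives $q_K=0$.

There remain the sets $K=[a]-\alpha+\beta$, with $\alpha,\beta$ as in the first paragraph and $m\le a_i<j$. Let $b\in A$ also satisfy $m\le b_i<j$, and suppose that $[b]=[a]-\gamma+\gamma'$. Put $J=[a]-\alpha-\gamma$. There is a three-term Pl\"ucker relation
$$p_{[a]-\alpha+\beta}\,p_b\ \pm\ p_a\,p_{[b]-\alpha+\beta}\ \pm\ p_{J+\alpha+\beta}\,p_{J+\gamma+\gamma'}=0.$$
If neither $\gamma$ nor $\gamma'$ belongs to the $i$th summand, the last term is in the first situation. Otherwise its factors have weights $a$ and $b$ in some order, and both are non-leading, so it is in the second. The segment from $a$ to $b$ crosses no wall, so it lies in the closure of a chamber $C$. Applying $y_C$ gives $q_{[a]-\alpha+\beta}=\pm q_{[b]-\alpha+\beta}$. Any two elements of $\{a\in A\mid m\le a_i<j\}$ are joined by such steps, so all these functions vanish at $y$.

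Thus for $C\subset D$, the homomorphism $y_C$ kills every Pl\"ucker coordinate except perhaps the $p_a$ with $a\in D$. Its values on these become constant after rescaling, because either $D$ is a simplex or $\theta_D(y)$ is constant. So $y$ is zero. \fp

\para{Models}\label{models}
We will compare $B$ with an explicit ring, built in stages. A {\em model} is a normal Cohen--Macaulay affine variety $W$ together with a homomorphism $\kk[W]\to B$. An element of $B$ is {\em visible} if it is a unit times the image of a nonzero function on $W$. Units are visible, and so are products of visible elements. A model can be enlarged by the following three moves.
\begin{itemize}
\item[(A)] Make any one element visible, by passing to $W\times\mathbb A^1$. This adds $1$ to the dimension.
\item[(B)] If a product of two elements is visible, make both factors visible, by adjoining coordinates $z,z'$ with $zz'$ equal to a given nonzero function. This adds $1$ to the dimension.
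\item[(C)] If two consecutive parameters $t_1,t_2$ of a hexagon are visible, make the other four visible. This adds $2$ to the dimension.
\end{itemize}

To define (C), let $\Omega$ be the variety of matrices (\ref{matrix}) of rank at most $1$. It is Cohen--Macaulay of dimension $4$. Consider the fibers of $(t_1,t_2):\Omega\to\mathbb A^2$. Where $t_1t_2\ne0$ the fiber is $\mathbb G_m\times\mathbb A^1$. Where just one coordinate vanishes it is $\{t_4t_5=0\}\times\mathbb A^1$. Over the origin it is $\{t_3t_4=t_4t_5=t_5t_6=0\}$, a union of three planes. All are reduced of dimension $2$, so the map is flat, with Cohen--Macaulay fibers. Replace $W$ by $W\times_{\mathbb A^2}\Omega$. By Lemma \ref{hex} the homomorphism to $B$ extends.

In each move the new scheme is flat over $W$, its fibers are reduced and Cohen--Macaulay, and its generic fiber is smooth and irreducible. So it is a Cohen--Macaulay variety, and it is normal by Serre's criterion. The new coordinates are nonzero functions on it, and visible elements remain visible.

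\begin{state}{Proposition}\label{count}
There is a model of dimension $\dim\Q$ in which a set of generators of the maximal ideal of $B$ is visible.
\end{state}

\pf Begin with a point, and use (A) for the $\nu$ functions $q_K$. It remains to deal with the other generators in Proposition \ref{generators} while adding exactly $d$ to the dimension. By (\ref{curves}), the only parameters needed as generators are those of panels between two hypersimplices.

\smallskip

{\em The cases $u=1$ and $n=2$.} There are $d$ panels in all, namely $0$ and $u-1$ respectively. Use (A) for each.

\smallskip

{\em The case $u=2$, $n\ge4$.} Here $d=2n-3$. Use (A) for $n-3$ local coordinates on $\mo n$, and for the $n$ panels separating $D_0$ from the simplices at the corners of $\Delta$.

\smallskip

{\em The case $n=3$, $u\le5$.} The panels are the $3u(u-1)/2$ interior edges of a triangular grid. There is a hexagon around each of the $(u-1)(u-2)/2$ interior lattice points. Order these points so that each is joined to earlier ones by at most two edges, consecutive if there are two. For $u\le4$ any order will do. For $u=5$ take the three permutations of $(2,2,1)$ first, and then those of $(3,1,1)$.

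At each point in turn, use (A) as needed to extend the edges already treated there to a consecutive pair, and then use (C). Finish with (A) for any edges left over. Each use of (C) treats four new edges and adds $2$, so the total added is
$$\frac{3u(u-1)}2-(u-1)(u-2)=\frac{(u-1)(u+4)}2=d.$$

{\em The case $u=3$, $n=4$ or $5$.} Here $d=5n-8$. The panels between hypersimplices separate either $D_0$ from $D_i$, or $D_i$ from $D_{ij}$. For given $i$ and $j$ there is just one of the second kind; call its parameter $s_{ij}$. For $j\ne i$ let $\delta_{ij}$ be the parameter of the wall $\si_i+\si_j=2$ inside $D_i$. Let $\Sigma_i'$ be the stable curve obtained from $\Sigma_i$ by forgetting the $i$th marked point, and regard $\Sigma_i$ as a point $z_i$ of $\Sigma_i'$. By (\ref{curves}), $\delta_{ij}$ is a non-unit exactly when $z_i$ is the $j$th marked point of $\Sigma_i'$. In that case it is a coordinate along the fiber of $\mo n\to\mo{n-1}$. Let $m_i\in\{0,1\}$ be the number of such $j$. We proceed in three steps.

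First use (A) for the $n$ parameters $s_{ii}$. If $n=5$, use it also for two local coordinates at $\Sigma_0$, chosen to include equations of the boundary divisors through that point. Now all parameters inside $D_0$ are visible, and we have added $n+2(n-4)$.

Second, for each $i$ we treat the panels in $D_0\cap D_i$ and the coordinates at $\Sigma_i$. Suppose that $\Sigma_i'$ is smooth. By (\ref{curves}), no wall separating two tiles of $D_0$, or two tiles of $D_i$, meets the relative interior of $D_0\cap D_i$. So all the panels there have the same parameter, and we use (A) for it.

Suppose instead that $\Sigma_i'$ is singular. Then $n=5$, and the node separates $\{j,k\}$ from $\{l,m\}$, say. Now such walls can meet the relative interior of the octahedron $D_0\cap D_i$ only in the square $\si_j+\si_k=\si_l+\si_m=1$. So each half of the octahedron has a single parameter. Consider the hexagon around a two-dimensional cell of the square. It can be numbered so that $t_1,t_2$ belong to panels inside $D_0$, and $t_3,t_6$ to the two halves. Then $t_4,t_5$ are local equations at $\Sigma_i$ of the boundary divisors indexed by $\{j,k\}$ and $\{l,m\}$. If $z_i$ is the node, then $t_4,t_5$ are local coordinates at $\Sigma_i$, and we use (C). If not, one of $t_4,t_5$ is a unit. Then by the relations $t_3t_4=t_6t_1$ and $t_5t_6=t_2t_3$, one use of (A) makes both $t_3$ and $t_6$ visible.

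Whenever $z_i$ is not a node, the map $\mo n\to\mo{n-1}$ is smooth at $\Sigma_i$. Its base is a point if $n=4$, and is accounted for by $\Sigma_0$ if $n=5$. So only a coordinate along the fiber is still needed. If $m_i=0$, use (A) for it. If $m_i=1$, it is some $\delta_{ij}$, and we leave it to the next step. In every case the second step adds $2-m_i$ for the index $i$.

Third, for each unordered pair $i\ne j$ consider the hexagon around $\si_i=\si_j=1$. It can be numbered so that $t_1$ and $t_2$ belong to panels in $D_0\cap D_j$ and $D_0\cap D_i$, and are thus visible, while up to units
$$t_3=\delta_{ij},\qquad t_4=s_{ij},\qquad t_5=s_{ji},\qquad t_6=\delta_{ji}.$$
If $t_3$ and $t_6$ are both units, the relations $t_3t_4=t_6t_1$ and $t_5t_6=t_2t_3$ show that $t_4$ and $t_5$ are already visible. If only $t_6$ is a unit, then $t_3t_4$ is visible; use (B), after which $t_5$ is visible too. The case where only $t_3$ is a unit is symmetric. If neither is a unit, use (C). So the third step adds $\sum m_i$ in all.

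Every generator has now been treated, and the total added is $n+2(n-4)+2n=d$. \fp

\para{Proof that $\M=\Q$ if $(u-2)(n-2)<4$}\label{good}
Let $x\in\Phi$, and let $W$ be the model of Proposition \ref{count}. The completed local ring of $W$ at the image of $x$ surjects onto the completion of $B$. Since $W$ is a normal variety, the first ring is a normal domain, of dimension $\dim\Q$. By Lemma \ref{inQ}, the second has dimension at least $\dim\Q$. The surjection is therefore an isomorphism, and $\M$ is normal and Cohen--Macaulay at $x$.

The locus where $\M$ fails to be normal and Cohen--Macaulay is closed and $G$-invariant, and it misses $\Phi$. So it is empty. In particular $\M$ is reduced, and its irreducible components are disjoint. Each component is $G$-invariant, so it meets $\Phi$, and hence meets $\Q$. Thus $\M=\Q$. \fp

When $u\le2$ or $n=2$, only the move (A) was used, so the proof also shows that $\M$ is smooth in those cases.

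\section{Extra components}\label{extra}

It remains to find a point of $\M$ outside $\Q$ when $(u-2)(n-2)\ge4$. The idea of obtaining extra components from non-regular triangulations comes from the theory of toric Hilbert schemes \cite[Chapter 10]{st}. We combine it with the slicing known as the Cayley trick.

\para{The point attached to a triangulation}
Let $\cT$ be a triangulation of $\Delta^{u-1}\times\Delta^{n-1}$. Label the vertices of this product by pairs $(m,i)$. The vertex set of a simplex $\tau$ is then a forest in the complete bipartite graph on $u+n$ nodes. Put $\tau_m=\{i\mid(m,i)\in\tau\}$. Identify $\Delta$, scaled by $1/u$, with the slice of the product lying over the barycenter of $\Delta^{u-1}$. A simplex $\tau$ meets this slice exactly when every $\tau_m$ is nonempty. The intersection is then the Minkowski sum
$$P_\tau=\sum_{m=1}^u\mathrm{conv}\{e_i\mid i\in\tau_m\},$$
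whose codimension in $\Delta$ equals that of $\tau$ in the product.

For such a $\tau$, let $E_\tau\in Y$ be spanned by the $u$ vectors $\sum_{i\in\tau_m}v_{i,m}$. Then $P(E_\tau)=P_\tau$. If a face $\tau'$ of $\tau$ also meets the slice, then $E_{\tau'}$ lies in the $T$-orbit closure of $E_\tau$. Indeed, since $\tau$ is a forest, there are integers $\alpha_i$ and $\beta_m$ such that $\alpha_i+\beta_m$ is $0$ on $\tau'$ and $1$ on $\tau\setminus\tau'$, and the one-parameter subgroup $(\alpha_i)$ takes $E_\tau$ to the limit $E_{\tau'}$.

For rational $\si\in\Delta$, let $\tau(\si)$ be the smallest simplex containing $\si$, and take the image of $E_{\tau(\si)}$ in $Y_\si$. If $\si'$ is in the closure of the cell of $\si$, then $\si'\in P_{\tau(\si)}$, so $\tau(\si')$ is a face of $\tau(\si)$. The two subspaces therefore have the same image in $Y_{\si'}$. We have thus defined a point $x_\cT\in\M$. Its tiles are the $P_\tau$ with $\tau$ maximal.

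\begin{state}{Proposition}\label{regular}
If $x_\cT\in\Q$, then $\cT$ is regular.
\end{state}

\pf Choose a point $x\in\Q(\kk[[s]])$ with closed point $x_\cT$ and generic point in $Y^\circ/T$. Over $\kk((s))$, all the $x_C$ are rescalings of a single homomorphism $y$. For each maximal $\tau$ choose a chamber $C\subset P_\tau$, and let $\la_\tau$ be minus the valuation of the character which takes $y$ to $x_C$. It extends to a linear function on $\R^n$. Let $\kappa(a)$ be the least valuation of an element of $y(R_a)$. Then for all $a\in A$,
$$\kappa(a)\ge\la_\tau(a),\quad\mbox{with equality exactly when }a\in P_\tau.$$

Let $\tau$ and $\tau'$ be maximal simplices with a common facet. That facet is not in the boundary of the product, so it meets the slice. By the inequalities above, $\la_\tau-\la_{\tau'}$ vanishes on $P_{\tau\cap\tau'}$ and is positive on the rest of $P_\tau$.

If both simplices contain $(m,i)$ and $(m,j)$, then $P_{\tau\cap\tau'}$ contains a segment parallel to $e_i-e_j$, so $\la_\tau(e_i-e_j)=\la_{\tau'}(e_i-e_j)$. The maximal simplices containing a given edge are connected through common facets. So $\la_\tau(e_i-e_j)$ is the same for all maximal $\tau$ containing $(m,i)$ and $(m,j)$.

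The face $\{m\}\times\Delta^{n-1}$ is a simplex, so it lies in some maximal simplex $\tau^m$ of $\cT$. Define $h(m,i)=\la_{\tau^m}(e_i)$, and extend $h$ affinely over each simplex. By the previous paragraph, on the vertices $(m,i)$ of a maximal simplex $\tau$, the difference $h(m,i)-\la_\tau(e_i)$ depends only on $m$. So the affine function $h_\tau$ which agrees with $h$ on $\tau$ restricts on $\Delta$ to $\la_\tau/u$ plus a constant.

For $\tau,\tau'$ as above, $h_\tau-h_{\tau'}$ vanishes on their common facet. Its restriction to $\Delta$ must therefore be $(\la_\tau-\la_{\tau'})/u$. Hence it is positive somewhere on $\tau$, and so on all of $\tau\setminus\tau'$. Thus $h$ is strictly convex across every interior facet, and $\cT$ is regular. \fp

\para{Proof that $\M$ is reducible if $(u-2)(n-2)\ge4$}\label{bad}
The inequality means that $u,n\ge4$, or that one of $u,n$ is $3$ and the other is at least $6$. So $\Delta^{u-1}\times\Delta^{n-1}$ has a face isomorphic to one of the polytopes of Theorem \ref{nonreg}. Take a non-regular triangulation of this face. Extend it to a triangulation $\cT$ of the whole product by adding the other vertices one at a time, each time coning over the simplices visible from the new vertex. A regular triangulation restricts to a regular one on every face, so $\cT$ is not regular. By Proposition \ref{regular}, the point $x_\cT$ lies outside the irreducible component $\Q$. This completes the proof of the Main Theorem. \fp

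\para{Remark}
The hypothesis $u\le\min\dim V_i$ is the one made in \cite{th}, and it was used here to construct the subspaces $E_\tau$. We make no claim about the exact range for vector spaces of smaller dimension, such as the point configurations of \cite{hhh}.

\end{document}
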